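\documentclass[letterpaper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[DIV14]{typearea}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\s}{\mathrm{Sign}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{On the symmetrization formulas for spin Hall-Littlewood functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodin's symmetric rational functions $F_\mu$ and $G_\nu$ are partition functions of the higher spin six-vertex model, and each equals an explicit sum over permutations. We give a short proof of both equalities that uses no Yang-Baxter equation, no Bethe ansatz, and no prior knowledge of symmetry. The sums over permutations are products of operators that add one variable. Moving the evaluation of a variable through such a product generates a row of the lattice, one vertex at a time. The same computation yields (a) the inhomogeneous versions of the two formulas; (b) a Pieri rule and the Cauchy identity.
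\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sc:intro}

A Hall-Littlewood polynomial can be written either as a sum over tableaux or as a sum over permutations \cite[Chapter III]{Mac}. Borodin \cite{B} found that this double description survives a one-parameter rational deformation. Tableaux are replaced by weighted ensembles of lattice paths, and two choices of boundary conditions give two families of partition functions, $F_\mu$ and $G_\nu$. They are now called spin Hall-Littlewood functions.

Throughout the text we write
\[
\omega(z,z')=\frac{z-qz'}{z-z'},\qquad \xi(z)=\frac{z-s}{1-sz},\qquad (t;q)_m=\prod_{i=0}^{m-1}(1-tq^i).
\]
The symmetrization theorem \cite[Theorem 5.1]{B}\footnote{Statements of \cite{B} are numbered as in its arXiv version.} says that for $\mu=(\mu_1\ge\dots\ge\mu_M\ge0)$,
\begin{equation}\label{eq:F}
F_\mu(u_1,\dots,u_M)=\frac{(1-q)^M}{\prod_{i=1}^M(1-su_i)}\sum_{\sigma\in S_M}\sigma\Biggl(\prod_{i<j}\omega(u_i,u_j)\prod_{i=1}^M\xi(u_i)^{\mu_i}\Biggr),
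\end{equation}
and that for $\nu=(\nu_1\ge\dots\ge\nu_n\ge 0)$ with exactly $k$ zero coordinates and $N\ge n-k$,
\begin{multline}\label{eq:G}
G_\nu(v_1,\dots,v_N)=\frac{(1-q)^N(s^2;q)_n}{(q;q)_{N-n+k}(s^2;q)_k}\\
\times\sum_{\sigma\in S_N}\sigma\Biggl(\prod_{i<j}\omega(v_i,v_j)\prod_{i=1}^{n-k}\frac{v_i\,\xi(v_i)^{\nu_i}}{(1-sv_i)(v_i-s)}\prod_{j=n-k+1}^N\frac{1-q^ksv_j}{1-sv_j}\Biggr).
\end{multline}
Here $\sigma$ permutes the variables.

The original proof first obtains the symmetry of the partition functions from the Yang-Baxter equation. It then expands them in monomials in the $\xi(u_i)$, proves that such expansions are unique, and computes one coefficient by summing over the clusters of equal coordinates of $\mu$. The function $G_\nu$ requires a further case analysis.

Borodin and Petrov \cite[Theorem 4.14]{BP} derived both formulas, with column-dependent parameters, by the algebraic Bethe ansatz. Theirs is the proof to which later work usually refers, cf.\ \cite{Pe,FG}. Special cases of \eqref{eq:F} have other proofs. Wheeler and Zinn-Justin \cite{WZ} treated $s=0$ with factorizing $F$-matrices. In spin $\frac12$, Motegi \cite{Mo} used the Izergin-Korepin method, and Garbali, Guo, and Wheeler \cite{GGW} used exchange relations and Lagrange interpolation. A version for coloured paths is due to Borodin and Wheeler \cite[Section 7.5]{BW}. All these arguments rest on the Yang-Baxter equation.

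Our aim is to prove \eqref{eq:F} and \eqref{eq:G} directly from the vertex weights. As in \cite{B}, we check that the right-hand sides obey the branching rule. The difference is that the check is made at a single vertex, and it takes three steps.

$\bullet$\quad The sums over permutations are products of operators $X$ that add one variable. Let $\partial$ be the operator that sets one variable equal to $u$. A two-term cancellation shows that $[\partial,X]\,X=qX\,[\partial,X]$.

$\bullet$\quad This relation moves $\partial$ and $[\partial,X]$ past any power of $X$. The four coefficients that appear are the four vertex weights. Here $X^m$ stands for $m$ paths on a vertical edge, while $\partial$ and a commutator stand for an empty and an occupied horizontal edge.

$\bullet$\quad Moving $\partial$ through the whole product therefore produces a row of the lattice. The two families differ only at the left end of the row. For $F_\mu$ the left end is immediate, and for $G_\nu$ it takes one partial fraction expansion.

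Several ingredients are borrowed. The operators $X$ are left multiplications in the Feigin-Odesskii shuffle algebra \cite{FO}, whose relation to Hall-Littlewood polynomials is well known, see e.g.\ \cite{OS}. The recursion that defines them, and the partial fraction expansion, can be found in \cite[\S III.2]{Mac}. Letting a local relation between noncommuting symbols propagate along a row is the idea of the matrix product ansatz \cite{DEHP}; see \cite{KM} for its form for Bethe vectors. Povolotsky \cite{Po} handled multiply occupied sites by a single quadratic relation in his Bethe ansatz. The step that we have not seen elsewhere is Proposition \ref{pr:vertex}, which obtains the vertex weights by commuting $\partial$ with $X$.

Section \ref{sc:weights} recalls the definitions. Sections \ref{sc:commutation} and \ref{sc:symmetrization} contain the whole proof, which quotes no outside results. Section \ref{sc:cauchy} derives a Pieri rule and the Cauchy identity as by-products.

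\section{Vertex weights and partition functions}\label{sc:weights}

We regard $q$ and $s$ as indeterminates. Identities of rational functions proved below can then be specialized to any complex values at which both sides are defined.

\begin{definition}\label{df:weights}
Let $i_1,j_1,i_2,j_2$ be the numbers of paths on the bottom, left, top, and right edges of a vertex. Its weight $w_u(i_1,j_1;i_2,j_2)$ is zero except in the following cases, where $m\ge0$:
\begin{align*}
w_u(m,0;m,0)&=\frac{1-sq^mu}{1-su},& w_u(m,1;m+1,0)&=\frac{1-q^{m+1}}{1-su},\\
w_u(m+1,0;m,1)&=\frac{(1-s^2q^m)u}{1-su},& w_u(m,1;m,1)&=\frac{u-sq^m}{1-su}.
\end{align*}
\end{definition}

Let $\s_n^+$ be the set of integer sequences $\la_1\ge\dots\ge\la_n\ge0$, called signatures. We write $\la=0^{l_0}1^{l_1}\cdots$ if $l_x$ coordinates of $\la$ are equal to $x$.

\begin{definition}\label{df:FG}
For $\la=0^{l_0}1^{l_1}\cdots$ and $\mu=0^{m_0}1^{m_1}\cdots$, take any $S\ge0$ not less than their coordinates, and form the weight of one row:
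\begin{equation}\label{eq:row}
\sum_{h_1,\dots,h_S\in\{0,1\}}\ \prod_{x=0}^S w_u(l_x,h_x;m_x,h_{x+1}),\qquad h_{S+1}=0.
\end{equation}
It is denoted by $F_{\mu/\la}(u)$ if $h_0=1$, and by $G_{\mu/\la}(u)$ if $h_0=0$. The partition functions are obtained by stacking rows:
\begin{equation}\label{eq:branching}
\begin{aligned}
F_\mu(z_1,\dots,z_r,u)&=\sum_\la F_{\mu/\la}(u)F_\la(z_1,\dots,z_r),\\
G_\nu(z_1,\dots,z_r,u)&=\sum_\la G_{\nu/\la}(u)G_\la(z_1,\dots,z_r).
\end{aligned}
\end{equation}
With no variables, $F_\mu$ is $1$ if $\mu=\varnothing$, and $G_\nu$ is $1$ if $\nu$ has no positive coordinates; otherwise they are $0$.
\end{definition}

Nonzero weights satisfy $i_1+j_1=i_2+j_2$, and $w_u(0,0;0,0)=1$. Hence \eqref{eq:row} does not depend on $S$, and it vanishes if $\la$ has a coordinate larger than all those of $\mu$. Moreover, $F_{\mu/\la}(u)\ne0$ forces $\la$ to have one coordinate fewer than $\mu$, and $G_{\nu/\la}(u)\ne 0$ forces equal lengths. Iterating \eqref{eq:branching} gives the sums over path ensembles of \cite[Definitions 3.1 and 3.2]{B}, with the ensembles recorded by their edge occupation numbers.

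\section{Commutation relations}\label{sc:commutation}

In this section we introduce two operators and recover the vertex weights from the way they commute.

Consider sequences $W=(W_0,W_1,\dots)$, where $W_r$ is a symmetric rational function in $r$ variables over $\C(q,s)$. We drop the subscript when the arguments are displayed. Put $\Omega=(1,0,0,\dots)$.

\begin{definition}\label{df:operators}
For a rational function $f(z)$ and an additional indeterminate $u$, set
\begin{align*}
(X[f]W)(z_1,\dots,z_r)&=\sum_{a=1}^r f(z_a)\prod_{b\ne a}\omega(z_a,z_b)\cdot W(z_1,\dots,\widehat{z_a},\dots,z_r),\\
(\partial W)(z_1,\dots,z_r)&=W(z_1,\dots,z_r,u),
\end{align*}
where the hat marks an omitted variable.
\end{definition}

The operator $X[f]$ is linear in $f$ and treats $u$ as a scalar. The operator $\partial$ will only be applied to sequences that do not involve $u$, so the substitution is always legitimate. Choosing the omitted variables one after another, we see that $X[f_1]\cdots X[f_r]\Omega$ has only one nonzero component, namely
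\begin{equation}\label{eq:word}
(X[f_1]\cdots X[f_r]\Omega)(z_1,\dots,z_r)=\sum_{\sigma\in S_r}\sigma\Biggl(\prod_{i<j}\omega(z_i,z_j)\prod_{i=1}^r f_i(z_i)\Biggr).
\end{equation}

To compute $[\partial,X[f]]=\partial X[f]-X[f]\partial$, put
\[
\eta(z)=\frac{(1-q)u}{z-u},\qquad\text{so that}\qquad \omega(z,u)=1+\eta(z),\quad \omega(u,z)=q-\eta(z),
\]
and let $K$ multiply $W(z_1,\dots,z_r)$ by $\prod_b\omega(u,z_b)$. In $(X[f]W)(z_1,\dots,z_r,u)$, separate the term in which $u$ is the omitted variable. This gives $\partial X[f]=f(u)K+X[(1+\eta)f]\,\partial$, that is,
\begin{equation}\label{eq:leibniz}
[\partial,X[f]]=f(u)K+X[\eta f]\,\partial .
\end{equation}

\begin{lemma}\label{lm:relations}
Let $f(z)$ and the constants $\alpha,\beta$ be independent of $u$. Write $X=X[f]$ and $[\partial,X]=(1-q)D$. Then
\begin{gather}
DX=qXD,\label{eq:serre}\\
[\partial,X[(\alpha+\beta z)f]]=(1-q)\bigl((\alpha+\beta u)D+\beta uX\partial\bigr).\label{eq:linear}
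\end{gather}
\end{lemma}

\begin{proof}
Relation \eqref{eq:linear} is \eqref{eq:leibniz} combined with $(\alpha+\beta z)\eta(z)=(\alpha+\beta u)\eta(z)+(1-q)\beta u$.

For \eqref{eq:serre}, note that $KX=X[(q-\eta)f]K$. Using \eqref{eq:leibniz} twice, we get
\begin{align*}
[\partial,X]X&=f(u)X[(q-\eta)f]K+X[\eta f]\bigl(f(u)K+X[(1+\eta)f]\partial\bigr)\\
&=qf(u)XK+X[\eta f]X[(1+\eta)f]\,\partial .
\end{align*}
This equals $qX[\partial,X]$ provided that $X[\eta f]X[(1+\eta)f]=qX[f]X[\eta f]$. Apply the difference of the last two operators to any $W$. The result is a sum over ordered pairs $a\ne b$ of omitted variables, and its general term is
\[
\omega(z_a,z_b)\Bigl(\eta(z_a)\bigl(1+\eta(z_b)\bigr)-q\eta(z_b)\Bigr)=\frac{(1-q)u\,(z_a-qz_b)(z_b-qz_a)}{(z_a-z_b)(z_a-u)(z_b-u)}
\]
times
\[
f(z_a)f(z_b)\prod_{c\ne a,b}\omega(z_a,z_c)\omega(z_b,z_c)\cdot W\bigl((z_c)_{c\ne a,b}\bigr).
\]
The first expression is antisymmetric in $a,b$ and the second is symmetric, so the sum vanishes.
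\end{proof}

To an empty and an occupied horizontal edge we attach, respectively, the operators
\[
H^0[p]=\partial,\qquad H^1[p]=[\partial,X[p]].
\]

\begin{proposition}[one vertex]\label{pr:vertex}
Let $p(z)$ be a rational function independent of $u$, and let $X=X\bigl[\frac{1-q}{1-sz}\,p\bigr]$. For all $i_2\ge0$ and $j_2\in\{0,1\}$,
\begin{equation}\label{eq:vertex}
H^{j_2}[\xi p]\,X^{i_2}=\sum_{i_1\ge 0,\ j_1\in\{0,1\}}w_u(i_1,j_1;i_2,j_2)\,X^{i_1}H^{j_1}[p].
\end{equation}
\end{proposition}

\begin{proof}
Use Lemma \ref{lm:relations} with $f=\frac{1-q}{1-sz}\,p$. Since $(1-q)p=(1-sz)f$ and $(1-q)\xi p=(z-s)f$, relation \eqref{eq:linear} gives
\begin{equation}\label{eq:two-H}
H^1[p]=(1-su)D-suX\partial,\qquad H^1[\xi p]=(u-s)D+uX\partial .
\end{equation}
By \eqref{eq:serre}, $DX^m=q^mX^mD$ and $[\partial,X^m]=(1-q)\sum_{i=0}^{m-1}X^{m-1-i}DX^i=(1-q^m)X^{m-1}D$. Therefore
\[
\partial X^m=X^m\partial+(1-q^m)X^{m-1}D,\qquad H^1[\xi p]X^m=uX^{m+1}\partial+(u-sq^m)X^mD,
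\]
where the term with $X^{m-1}$ is absent for $m=0$. Eliminating $D$ by the first equation of \eqref{eq:two-H}, we obtain
\begin{align*}
\partial X^m&=\frac{1-sq^mu}{1-su}\,X^m\partial+\frac{1-q^m}{1-su}\,X^{m-1}H^1[p],\\
H^1[\xi p]X^m&=\frac{(1-s^2q^m)u}{1-su}\,X^{m+1}\partial+\frac{u-sq^m}{1-su}\,X^mH^1[p].
\end{align*}
These are the weights of Definition \ref{df:weights}.
\end{proof}

Now let $p_y,p_{y+1},\dots$ be functions with $p_{x+1}=\xi p_x$, and put $X_x=X\bigl[\frac{1-q}{1-sz}\,p_x\bigr]$. Applying \eqref{eq:vertex} for $x=S,S-1,\dots,y$ in turn yields
\begin{equation}\label{eq:sweep}
H^{h_{S+1}}[p_{S+1}]\,X_S^{m_S}\cdots X_y^{m_y}=\sum\ \prod_{x=y}^S w_u(l_x,h_x;m_x,h_{x+1})\cdot X_S^{l_S}\cdots X_y^{l_y}\,H^{h_y}[p_y],
\end{equation}
where the sum is over $l_y,\dots,l_S\ge0$ and $h_y,\dots,h_S\in\{0,1\}$.

\section{Proof of the symmetrization formulas}\label{sc:symmetrization}

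We can now prove the main result.

\begin{theorem}\label{th:main}
\textbf{(i)} Formula \eqref{eq:F} holds for all $M\ge0$ and $\mu\in\s_M^+$.

\textbf{(ii)} Let $n\ge0$, and let $\nu\in\s_n^+$ have exactly $k$ zero coordinates. Then \eqref{eq:G} holds for all $N\ge n-k$, and $G_\nu(v_1,\dots,v_N)=0$ for $N<n-k$.
\end{theorem}

In particular, $F_\mu$ and $G_\nu$ are symmetric. Part (ii) needs the following description of the leftmost column.

\begin{lemma}\label{lm:column}
Let $\pi_k(z)=\frac{1-q^ksz}{1-sz}$, and let $\Pi_k$ be the sequence with $\Pi_k(z_1,\dots,z_r)=\prod_{a=1}^r\pi_k(z_a)$ for all $r\ge0$. Then
\begin{equation}\label{eq:column}
\partial\,\Pi_k=\pi_k(u)\,\Pi_k,\qquad H^1\Bigl[\frac z{1-sz}\Bigr]\Pi_k=\frac u{1-su}\,\Pi_{k+1}.
\end{equation}
Furthermore, the $r$-variable component of $\Pi_k$ equals that of $\frac{(1-q)^r}{(q;q)_r}X[\pi_k]^r\Omega$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
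\textbf{(i)} Take $p_x=\xi^x$ for $x\ge0$, and for $\mu=0^{m_0}1^{m_1}\cdots S^{m_S}\in\s_M^+$ set
\[
\Phi_\mu=X_{\mu_1}\cdots X_{\mu_M}\Omega=X_S^{m_S}\cdots X_0^{m_0}\Omega .
\]
By \eqref{eq:word}, the only nonzero component of $\Phi_\mu$ is the right-hand side of \eqref{eq:F}.

Apply \eqref{eq:sweep}, with $y=0$ and $h_{S+1}=0$, to $\Omega$. We have $H^0[1]\Omega=\partial\Omega=0$, and $H^1[1]\Omega=K\Omega=\Omega$ by \eqref{eq:leibniz}. Thus only $h_0=1$ contributes, and comparison with \eqref{eq:row} gives
\[
\partial\,\Phi_\mu=\sum_\la F_{\mu/\la}(u)\,\Phi_\la .
\]
This is the recursion \eqref{eq:branching}. With no variables, $\Phi_\mu$ is $1$ for $\mu=\varnothing$ and $0$ otherwise. Hence $\Phi_\mu=F_\mu$ by induction on the number of variables.

\smallskip

\textbf{(ii)} Take $p_x=\frac z{z-s}\,\xi^x$ for $x\ge1$, so that $p_1=\frac z{1-sz}$. Put $V_k=\Pi_k/(s^2;q)_k$. In this normalization \eqref{eq:column} reads
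\begin{equation}\label{eq:column-w}
H^h[p_1]\,V_k=w_u(k+h,0;k,h)\,V_{k+h},\qquad h=0,1 .
\end{equation}
For $\nu=0^{k}1^{n_1}\cdots S^{n_S}\in\s_n^+$, with $S\ge1$, set
\[
\Gamma_\nu=(s^2;q)_n\,X_{\nu_1}\cdots X_{\nu_{n-k}}V_k=(s^2;q)_n\,X_S^{n_S}\cdots X_1^{n_1}V_k .
\]
Its $N$-variable component is $0$ if $N<n-k$. Otherwise it involves only the component of $\Pi_k$ in $r=N-n+k$ variables. By the last claim of Lemma \ref{lm:column} and \eqref{eq:word}, it is then the right-hand side of \eqref{eq:G}.

Apply \eqref{eq:sweep}, with $y=1$ and $h_{S+1}=0$, to $V_k$. Equation \eqref{eq:column-w} supplies the factor $x=0$ of \eqref{eq:row}, with $h_0=0$ and $l_0=k+h_1$. Therefore
\[
\partial\,\Gamma_\nu=\sum_{\la\in\s_n^+}G_{\nu/\la}(u)\,\Gamma_\la .
\]
With no variables, $\Gamma_\nu$ is $1$ for $\nu=0^n$ and $0$ otherwise. Hence $\Gamma_\nu=G_\nu$ by the same induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:column}]
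The first equation of \eqref{eq:column} is clear. The rest follows from the partial fraction expansion
\begin{equation}\label{eq:partial}
\prod_{a=1}^r\frac{1-qtz_a}{1-tz_a}=1+(1-q)\sum_{a=1}^r\frac{tz_a}{1-tz_a}\prod_{b\ne a}\omega(z_a,z_b).
\end{equation}
It holds because both sides, as functions of $t$, have the same simple poles and residues, are bounded at infinity, and equal $1$ at $t=0$.

Put $t=q^ks$ and multiply by $\Pi_k$. With $p=\frac z{1-sz}$ and $\gamma=(1-q)q^ks$, we get $\gamma X[p]\Pi_k=\Pi_{k+1}-\Pi_k$. In one variable this says $\gamma p=\pi_{k+1}-\pi_k$. Consequently,
\[
\gamma\,[\partial,X[p]]\Pi_k=\bigl(\partial-\pi_k(u)\bigr)(\Pi_{k+1}-\Pi_k)=\bigl(\pi_{k+1}(u)-\pi_k(u)\bigr)\Pi_{k+1}=\gamma\,p(u)\Pi_{k+1},
\]
which is the second equation of \eqref{eq:column}.

Finally, letting $t\to\infty$ in \eqref{eq:partial} gives $\sum_a\prod_{b\ne a}\omega(z_a,z_b)=\frac{1-q^r}{1-q}$. So the $r$-variable component of $X[\pi_k]\Pi_k$ is $\frac{1-q^r}{1-q}$ times that of $\Pi_k$, and the last claim follows by induction on $r$.
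\end{proof}

\begin{remark}\label{rm:inhomogeneous}
The proof also covers the inhomogeneous model of \cite{BP}, in which column $x$ carries the weights of Definition \ref{df:weights} with $(u,s)$ replaced by $(\theta_xu,s_x)$. Indeed, Proposition \ref{pr:vertex} and Lemma \ref{lm:column} each concern a single column, and $\omega$ is unchanged when all variables are multiplied by $\theta_x$. One takes
\[
p_{x+1}=\frac{\theta_xz-s_x}{1-s_x\theta_xz}\,p_x,\qquad X_x=X\Bigl[\frac{1-q}{1-s_x\theta_xz}\,p_x\Bigr].
\]
Starting from $p_0=1$, one gets $F_\mu=X_{\mu_1}\cdots X_{\mu_M}\Omega$. Starting from $p_1=\frac{\theta_0z}{1-s_0\theta_0z}$, one gets $G_\nu=\frac{(s_0^2;q)_n}{(s_0^2;q)_k}X_{\nu_1}\cdots X_{\nu_{n-k}}\Pi_k$, now with $\pi_k=\frac{1-q^ks_0\theta_0z}{1-s_0\theta_0z}$. Expanding by \eqref{eq:word} gives the symmetrization formulas of \cite[Theorem 4.14]{BP}.
\end{remark}

\section{The Pieri rule and the Cauchy identity}\label{sc:cauchy}

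So far \eqref{eq:sweep} has been used only with $h_{S+1}=0$. The other choice gives the identities of \cite[Corollaries 4.5(i) and 4.7]{B}, which were obtained there from the Yang-Baxter equation. Let $c_m=(s^2;q)_m/(q;q)_m$, and let $c(\nu)=\prod_x c_{n_x}$ for $\nu=0^{n_0}1^{n_1}\cdots$.

\begin{corollary}\label{cr:cauchy}
Let $q,s,u_i,v_j$ be generic complex numbers with $|\xi(u_i)\xi(v_j)|<1$ for all $i,j$. Then for $\mu\in\s_M^+$ and $v$ equal to any of the $v_j$,
\begin{equation}\label{eq:pieri}
\sum_{\nu\in\s_M^+}\frac{c(\nu)}{c(\mu)}\,G_{\nu/\mu}(v)F_\nu(u_1,\dots,u_M)=\prod_{i=1}^M\frac{1-qu_iv}{1-u_iv}\cdot F_\mu(u_1,\dots,u_M).
\end{equation}
Moreover,
\begin{equation}\label{eq:cauchy}
\sum_{\nu\in\s_M^+}c(\nu)F_\nu(u_1,\dots,u_M)G_\nu(v_1,\dots,v_N)=\frac{(s^2;q)_M}{\prod_{i=1}^M(1-su_i)}\prod_{i,j}\frac{1-qu_iv_j}{1-u_iv_j}.
\end{equation}
\end{corollary}

\begin{proof}
We use the reflection of weights from the proof of \cite[Theorem 4.2]{B}, which is read off from the four cases of Definition \ref{df:weights}:
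\[
\xi(v)\,w_{1/v}(i_1,j_1;i_2,j_2)=\frac{c_{i_1}}{c_{i_2}}\,w_v(i_2,1-j_1;i_1,1-j_2).
\]
Apply \eqref{eq:sweep} to $\Omega$ with $p_x=\xi^x$, $y=0$, and $h_{S+1}=1$. As before, only $h_0=1$ contributes. Expand the left-hand side by \eqref{eq:leibniz}, set $u=1/v$, and multiply by $\xi(v)^{S+1}=\xi(u)^{-S-1}$. The result is
\[
KF_\mu+\xi(v)^{S+1}X[\eta\,\xi^{S+1}]\,\partial F_\mu=\sum_{\nu:\ \nu_1\le S}\frac{c(\nu)}{c(\mu)}\,G_{\nu/\mu}(v)F_\nu .
\]
Evaluate at $(u_1,\dots,u_M)$. The first term becomes the right-hand side of \eqref{eq:pieri}. The second is a linear combination of the powers $(\xi(u_i)\xi(v))^{S+1}$ with coefficients independent of $S$, so it tends to $0$ as $S\to\infty$. This proves \eqref{eq:pieri}.

To get \eqref{eq:cauchy}, start from $\mu=0^M$ and apply \eqref{eq:pieri} with $v=v_1,\dots,v_N$ in turn. Then use \eqref{eq:branching} and the value $F_{0^M}=(q;q)_M/\prod_i(1-su_i)$, which comes from a single path ensemble. It remains to justify the rearrangement of sums. Write $|\nu|=\sum_i\nu_i$. A row contributing to $G_{\nu/\mu}(v)$ has $|\nu|-|\mu|$ occupied horizontal edges and at most $2M$ vertices of types other than $(0,0;0,0)$ and $(0,1;0,1)$. Hence $|G_{\nu/\mu}(v)|\le C|\xi(v)|^{|\nu|-|\mu|}$. Also $|F_\nu|\le C\max_i|\xi(u_i)|^{|\nu|}$ by \eqref{eq:F}. In both bounds $C$ is independent of $\mu$ and $\nu$. The number of chains of signatures ending at $\nu$ grows polynomially in $|\nu|$, so the multiple series converges absolutely.
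\end{proof}

\end{document}
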